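\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\title{A counting proof of Ramharter's conjecture\\ for semi-regular continuants on three letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathbf v}
\newcommand{\Ks}{\dot K}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite list of integers, each at least $2$. In which order should they be used as the partial quotients of a semi-regular continued fraction so as to make its denominator as large as possible? Ramharter observed that an optimal arrangement satisfies a lexicographic condition, now called the singular property. De Luca, Edson and Zamboni proved that on three letters exactly one arrangement, up to reversal, has this property. We give a short proof of their theorem. We rank each suffix of a singular word among the reversed prefixes and find that the successive ranks form a walk in a graph which depends only on the multiplicities of the letters. On three letters this graph branches at a single vertex, and the walk is forced. The proof uses no morphisms, no Sturmian or Christoffel words and no induction on the multiplicities. It also constructs the optimal arrangement in a linear number of steps.

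\medskip
\noindent\textbf{Keywords:} Semi-regular continuants, singular words, discrete interval exchange transformations.

\medskip
\noindent\textbf{MSC[2020]:} Primary 11J70; 68R15.
\end{abstract}

\section{Introduction}

Let $y_1,\ldots,y_n$ be integers, none smaller than $2$. We look for the arrangements $x=x_1\cdots x_n$ of these integers which maximize the \emph{semi-regular continuant} $\Ks(x)$, that is, the denominator of
\[
\cfrac{1}{x_1-\cfrac{1}{x_2-\cfrac{1}{\ddots-\cfrac{1}{x_n}}}}\,.
\]
Equivalently, $\Ks(x)$ is the determinant of the tridiagonal matrix having $x_1,\ldots,x_n$ on the diagonal and $1$ in each position adjacent to it. The reversal $\overline x=x_n\cdots x_1$ has the same continuant as $x$, so a maximizing arrangement can be unique only up to reversal.

Questions of this kind go back to C.A. Nicol and to T.S. Motzkin and E.G. Straus \cite{MS}. G. Ramharter \cite{Ram83} determined both extremal arrangements for the regular continuant and the minimizing arrangement for $\Ks$. He found the maximizing arrangement for $\Ks$ when the $y_i$ take two values, and conjectured that it is always unique up to reversal and depends only on the relative order of the $y_i$ (see \cite{Ram83,Ram05}). He also showed that every maximizing arrangement has the following property, whose name is taken from \cite{DEZ}. Words are compared lexicographically, with the convention that a word is \emph{smaller} than each of its proper prefixes.

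\begin{maindef}\label{d:sing}
A finite word $x$ over a totally ordered alphabet is \emph{singular} if
\[
v<\overline v\iff w<u
\]
whenever $x=\overline u\,v\,w$ with $v\neq\overline v$ and $u\neq w$. Here $u$ or $w$ may be empty.
\end{maindef}

A. De Luca, M. Edson and L.Q. Zamboni \cite{DEZ} showed that Ramharter's conjecture is false on four letters and true on three. The positive result follows from their main theorem \cite[Theorem~1]{DEZ}, which is the subject of this note.

\begin{mainthm}[De Luca, Edson, Zamboni]\label{t:main}
Among the rearrangements of any finite word over a totally ordered ternary alphabet, exactly one is singular, up to reversal.
\end{mainthm}

The proof in \cite{DEZ} is an induction on the multiplicities of the letters. It uses three reductions, two given by morphisms and one by a sequential transducer, and each must be shown to preserve singularity in both directions. For the transducer this takes a long analysis of cases. The induction ends either at an exceptional family of ternary words or at the binary singular words, which are classified by means of Christoffel words. De Luca and Zamboni \cite{DZ} later gave a variant of the Euclidean algorithm which constructs the singular words, cyclic or linear, over any ordered alphabet.

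We work instead with the given word and never reduce it. For each suffix of $x$ we count the reversed prefixes of $x$ which are smaller than it. When $x$ is singular, evaluating this number in two ways shows that deleting the first letter of the suffix changes it by an amount which depends only on that letter. The counts therefore trace a walk in a graph known in advance (Proposition~\ref{p:walk}). This holds over every alphabet. On three letters the graph offers a choice at one vertex only, and Theorem~\ref{t:main} can be read off from it.

The counting is modelled on the theory of the Burrows--Wheeler transform. The first of our two evaluations is the backward search step of P. Ferragina and G. Manzini \cite{FM}. That lexicographic ranks may move by an interval exchange is the idea behind the description of clustering words by S. Ferenczi and Zamboni \cite{FZ13}, which builds on \cite{MRS,SP}. The same authors count order crossings between the conjugates of two words in \cite{FZ26}, and \cite{DEZ} relates \emph{infinite} singular words to symmetric interval exchanges. The correspondence in \cite{FZ13} does not apply directly to finite singular words, whose factors may violate the order condition behind it; an example is $abca$, which contains both $ab$ and $bc$. What we add is the ranking of the suffixes of $x$ among those of $\overline x$, rather than among themselves, and the uniqueness argument which results. No theorem from these papers is used below. The existence of a singular rearrangement comes from Ramharter's exchange argument, which we include.

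\section{Preliminaries}

Let $\A$ be a finite totally ordered alphabet, $\A^*$ the set of finite words over $\A$, and $\eps$ the empty word. The \emph{Parikh vector} of a word lists the number of occurrences of each letter, and the words with a given Parikh vector form an \emph{abelian class}.

The order on $\A^*$ used in Definition~\ref{d:sing} is the total order determined by three rules: $\eps$ is the largest word; words with different first letters compare as those letters do; and a common prefix may be cancelled. A word is singular if and only if its reversal is, since the factorizations $x=\overline u\,v\,w$ and $\overline x=\overline w\,\overline v\,u$ impose equivalent conditions.

\begin{lemma}[Ramharter \cite{Ram83}]\label{l:exist}
If $\A\subseteq\{2,3,\ldots\}$, then every word which maximizes $\Ks$ in its abelian class is singular. Hence, over any ordered alphabet, every abelian class contains a singular word.
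\end{lemma}

\begin{proof}
With $\Ks(\eps)=1$, Laplace expansion of the determinant gives
\begin{equation}\label{e:euler}
\Ks(y_1\cdots y_n)=\Ks(y_1\cdots y_j)\Ks(y_{j+1}\cdots y_n)-\Ks(y_1\cdots y_{j-1})\Ks(y_{j+2}\cdots y_n)
\end{equation}
for $1\le j<n$. Put $[\eps]=0$ and $[du]=\Ks(u)/\Ks(du)$ for $d\in\A$ and $u\in\A^*$. The case $j=1$ shows inductively that $\Ks(u)>0$, that $0\le[u]<1$, and that $[du]=1/(d-[u])$. Thus $[du]$ increases with $[u]$ and satisfies $1/d\le[du]<1/(d-1)$. By the three rules above, $u<w$ if and only if $[u]>[w]$.

Let $x=\overline u\,v\,w$, where $v=v_1\cdots v_m\neq\overline v$ and $u\neq w$. Applying \eqref{e:euler} at both ends of $v$ gives
\[
\frac{\Ks(\overline u\,v\,w)}{\Ks(u)\Ks(w)}=\Ks(v)\bigl(1-[u][v]-[w][\overline v]\bigr)+[u][w]\,\Ks(v_2\cdots v_{m-1}),
\]
also when $u$ or $w$ is empty. Therefore
\[
\Ks(\overline u\,\overline v\,w)-\Ks(\overline u\,v\,w)=\Ks(u)\Ks(v)\Ks(w)\bigl([u]-[w]\bigr)\bigl([v]-[\overline v]\bigr).
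\]
If $x$ is maximizing, the last two factors, which are nonzero, have opposite signs. This says that $v<\overline v$ if and only if $w<u$. For the second assertion, rename the letters $2,3,\ldots$ in increasing order and take a maximizing word.
\end{proof}

\section{Finite singular words}

We first attach a walk to a singular word over an arbitrary ordered alphabet. We then show that on three letters the walk is unique, and conclude with the resulting algorithm and some examples.

For a word $x=x_1\cdots x_n$ and $0\le i\le n$, let
\[
\ell_i=x_ix_{i-1}\cdots x_1\qquad\text{and}\qquad r_i=x_{i+1}x_{i+2}\cdots x_n
\]
be the words read to the left and to the right from the $i$-th cut of $x$. In particular $\ell_0=r_n=\eps$. The singular property will be used only through the following symmetry.

\begin{lemma}\label{l:sym}
If $x$ is singular and $x\le\overline x$, then for all $0\le i,j\le n$,
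\[
\ell_i<r_j\iff\ell_j<r_i.
\]
\end{lemma}

\begin{proof}
We may assume $i<j$. Write $x=\overline u\,v\,w$ with $u=\ell_i$ and $w=r_j$. Then $\ell_j=\overline v\,u$ and $r_i=vw$, so the claim is
\[
u<w\iff\overline v\,u<vw.
\]
If $v=\overline v$, cancel the common prefix. If $v\neq\overline v$, the right side is equivalent to $\overline v<v$, and for $u\neq w$ the claim is Definition~\ref{d:sing}. Finally, if $v\ne\overline v$ and $u=w$, then $\overline u\,v\,u=x\le\overline x=\overline u\,\overline v\,u$ gives $v<\overline v$, and both sides are false.
\end{proof}

Let $\pv=(n_d)_{d\in\A}$ be a Parikh vector with sum $n$, and write $n_{<d}$ and $n_{>d}$ for the sums of its entries over the letters smaller and larger than $d$. Let $G_\pv$ be the directed graph with vertices $0,1,\ldots,n$ and labelled edges
\[
n_{<d}+e\ \xrightarrow{\ d\ }\ n_{>d}+1+e\qquad(d\in\A,\ \ 0\le e\le n_d),
\]
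where any edge which would end at $n+1$ is omitted. We call $e$ the \emph{index} of the edge. A walk may repeat vertices and edges, and its label is the word spelled by its edges.

\begin{prop}\label{p:walk}
Let $x$ be a singular word with Parikh vector $\pv$ and $x\le\overline x$. Then $x$ is the label of a walk from $0$ to $n$ in $G_\pv$. For no letter $d$ does this walk use both the $d$-edge of index $0$ and the $d$-edge of index $n_d$.
\end{prop}

\begin{proof}
For $0\le i\le n$ put
\begin{equation}\label{e:rank}
h_i=\#\{j:\ell_j<r_i\}=\#\{j:\ell_i<r_j\},
\end{equation}
where $j$ ranges over $0,\ldots,n$. The two counts agree by Lemma~\ref{l:sym}. As $\ell_0=r_n=\eps$ is the largest word, the first count gives $h_i\le n$ and $h_n=n$, and the second gives $h_0=0$.

Fix a letter $d$. If $x_i=x_j=d$, then prepending $d$ to both sides and using Lemma~\ref{l:sym} yields
\[
\ell_{j-1}<r_i\iff\ell_j<r_{i-1}\iff\ell_{i-1}<r_j\iff\ell_i<r_{j-1}.
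\]
Write $i\sim j$ when these conditions hold. The first and the third show that $\sim$ is a symmetric relation on the $n_d$ positions of $d$ in $x$. For such a position $i$, let $e_i$ be the number of $j$ with $i\sim j$, where $j=i$ is allowed.

The word $r_{i-1}$ begins with $d$. The $\ell_j$ smaller than it are the $n_{<d}$ which begin with a smaller letter, and $e_i$ of those which begin with $d$. Likewise $\ell_i$ begins with $d$. The $r_j$ larger than it are the empty word $r_n$, the $n_{>d}$ which begin with a larger letter, and $e_i$ of those which begin with $d$. Using the first count in \eqref{e:rank} for $h_{i-1}$ and the second for $h_i$, we obtain
\[
h_{i-1}=n_{<d}+e_i\qquad\text{and}\qquad h_i=n_{>d}+1+e_i.
\]
So $h_0,h_1,\ldots,h_n$ is a walk with label $x$ whose $i$-th edge has index $e_i$. Finally, if $e_j=n_d$ for some position $j$ of $d$, then every position $i$ of $d$ satisfies $j\sim i$, hence $i\sim j$, and so $e_i\neq0$.
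\end{proof}

\begin{rem}
The edges of index $e<n_d$, together with an extra edge from $n$ to $0$, form the symmetric discrete interval exchange whose lengths are the entries of $\pv$ followed by $1$. The edges of index $n_d$ arise from closing the intervals on the right.
\end{rem}

From now on the alphabet is $\A=\{a<b<c\}$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a Parikh vector $\pv=(n_a,n_b,n_c)$ with sum $n$. By Lemma~\ref{l:exist} its abelian class contains a singular word. Since reversal preserves singularity, it remains to show that at most one singular word $x$ in the class satisfies $x\le\overline x$. This is clear if fewer than two letters occur. If exactly two occur, we may rename them $a$ and $c$. So we assume $n_a,n_c\ge1$.

Put $p=n_a+n_b$, so that $0<p<n$. The edges of $G_\pv$ are
\begin{equation}\label{e:edges}
\begin{aligned}
h&\xrightarrow{\ a\ }h+n_b+n_c+1&\qquad&(0\le h<n_a),\\
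h&\xrightarrow{\ b\ }h+n_c+1-n_a&&(n_a\le h\le p),\\
h&\xrightarrow{\ c\ }h+1-p&&(p\le h\le n).
\end{aligned}
\end{equation}
Two edges leave $p$, and exactly one leaves every other vertex. Let $\Gamma$ be the walk from $0$ to $n$ with label $x$ given by Proposition~\ref{p:walk}. Applied to the letter $c$, the proposition says:
\begin{equation}\label{e:star}
\text{$\Gamma$ does not use both the $c$-edge leaving $p$ and the edge leaving $n$.}\tag{$*$}
\end{equation}
Until it first meets $\{p,n\}$, the walk $\Gamma$ has no choice. This initial segment therefore depends only on $\pv$. Write $aw$ for its label.

\smallskip
\emph{Case 1: the initial segment ends at $n$.} Either $\Gamma$ stops there, without having visited $p$, or it continues along the edge leaving $n$. In view of \eqref{e:star}, in neither event does it use the $c$-edge leaving $p$. Once that edge is deleted, only one walk of length $n$ starts at $0$. Thus $x$ is determined by $\pv$.

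\smallskip
\emph{Case 2: the initial segment ends at $p$.} The $b$-edge leaving $p$ and the $a$-edge leaving $0$ both end at $n_b+n_c+1$. So each time $\Gamma$ chooses $b$ at $p$, it returns to $p$ along a cycle which has label $bw$ and avoids $n$. Since $\Gamma$ ends at $n$, it must choose $c$ at $p$ after some number $k\ge0$ of these cycles. It then has no choice until it next meets $\{p,n\}$, so the label $cz$ of this stretch depends only on $\pv$. The stretch ends at $n$: otherwise both edges leaving $p$ would lead back to $p$ while avoiding $n$, and $\Gamma$ would never reach $n$. By \eqref{e:star}, $\Gamma$ stops there. Hence
\[
x=aw\,(bw)^k\,cz,
\]
and $k$ is determined by $|x|=n$.
\end{proof}

\noindent Together with Lemma~\ref{l:exist}, the theorem gives Ramharter's conjecture on three letters.

\begin{cor}
Let $2\le a<b<c$ be integers. Up to reversal, exactly one arrangement of $a^{n_a}b^{n_b}c^{n_c}$ maximizes $\Ks$. As a word in the symbols $a,b,c$, it depends only on $(n_a,n_b,n_c)$.
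\end{cor}

Since a singular word is known to exist, the two cases of the proof also say how to write it down. For $n_a,n_c\ge1$, the following procedure takes $O(n)$ arithmetic operations.
\begin{enumerate}
\item Follow the edges \eqref{e:edges} from $0$ until $p$ or $n$ is reached, and let $aw$ be the word read.
\item If $n$ was reached, continue until $n$ letters have been read in all, always choosing $b$ at $p$. Output the word read.
\item If $p$ was reached, take the $c$-edge and continue to $n$, reading a word $cz$. Output the word of length $n$ of the form $aw(bw)^kcz$.
\end{enumerate}

\begin{example}
We recover two words computed in \cite{DEZ}. For $\pv=(3,5,7)$ we have $p=8$ and $n=15$, and the letters $a,b,c$ move by $+13,+5,-7$. The vertex $15$ is met before $8$. The walk is
\[
0,13,6,11,4,9,2,15,8,13,6,11,4,9,2,15,
\]
and its label is $acbcbcacbcbcbca$.

For $\pv=(3,7,5)$ we have $p=10$ and $n=15$, and the moves are $+13,+3,-9$. The initial segment $0,13,4,7,10$ ends at $p$ and gives $w=cbb$. The final stretch $10,1,14,5,8,11,2,15$ gives $cz=cacbbca$. Hence $k=1$, and the singular word is $acbb\cdot bcbb\cdot cacbbca$.
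\end{example}

\noindent The graph also shows where the argument stops working on larger alphabets.

\begin{example}
Over $\{a<b<c<d\}$, the Parikh vector $(1,2,1,2)$ is shared by the singular words $adcbdb$ and $adbdcb$, which are not reversals of each other \cite{DEZ}. Their walks are
\[
0,6,3,3,6,3,6\qquad\text{and}\qquad 0,6,3,6,3,3,6.
\]
Here $G_\pv$ branches at both $3$ and $4$, and using the edge leaving $n=6$ restricts the choice only at $4$. The loop labelled $c$ at the vertex $3$ can thus be taken on either of the two passages through that vertex.
\end{example}

\end{document}
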